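\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Blowup of Colliding Boundary Layers]
{Finite-time Blowup of the Boundary Layers on a Spinning Sphere and on an Oscillating Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a sphere is set spinning in a viscous fluid, the boundary layers on its two hemispheres flow towards the equator and collide. Computations going back to Banks and Zaturska (1979) indicate that the boundary layer equations then become singular in finite time. We prove this. A singularity forms after every spin-up, however weak or brief, and ambient rotation does not prevent it. If the angular velocity jumps from $\Omega\geq0$ to $\Omega+\omega$ with $\omega>0$, the blowup time at the equator lies between $\pi/2$ and $17$ times $(\omega^2+2\Omega\omega)^{-1/2}$. We find the exact blowup rate of the meridional strain, and show that the outflow velocity and the swirl displacement thickness tend to infinity. The same method shows that the Prandtl layer on a cylinder breaks down under every nontrivial rectilinear motion with bounded displacement. This includes oscillations of any amplitude and frequency, for which Riley and Vasantha observed breakdown numerically.
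\end{abstract}

\maketitle

\section{introduction}
The unsteady boundary layer on a unit sphere that spins about its polar axis is governed by
\begin{align}
&u_t+(1-x^2)uu_x+wu_z-u_{zz}+x(v^2-u^2)+2\Omega xv=0,\label{BL1}\\
&v_t+(1-x^2)uv_x+wv_z-v_{zz}-2xuv-2\Omega xu=0,\label{BL2}\\
&\big((1-x^2)u\big)_x+w_z=0\label{BL3}
\end{align}
in $\{-1\le x\le1,\ z\ge0\}$, with the boundary and initial conditions
\begin{equation}\label{BL4}
(u,v,w)|_{z=0}=(0,\omega(t),0),\qquad \lim_{z\to\infty}(u,v)=0,\qquad (u,v)|_{t=0}=0.
\end{equation}
Here $x$ is the sine of the latitude and $z$ is the stretched distance from the wall. The northward, eastward and normal velocities are $u\sqrt{1-x^2}$, $v\sqrt{1-x^2}$ and $w$. Outside the layer the fluid rotates rigidly at the rate $\Omega\in\mathbb R$, and the equations are written in the frame that rotates with it. The function $\omega\in C^\infty([0,\infty))$ is the angular velocity of the sphere in this frame. We allow $\omega(0)\ne0$, which describes an impulsive start. The classical problem is $\Omega=0$, $\omega\equiv1$.

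The study of this layer goes back to Howarth \cite{H51}. Stewartson \cite{S58} argued that the flows from the two hemispheres must collide at the equator. Banks and Zaturska \cite{BZ79} integrated the equations at the equator after an impulsive start. They found strong numerical evidence of a singularity at a finite time, about $4.6$, at which two velocity components and the swirl displacement thickness become infinite. Its formal structure was examined further by Simpson and Stewartson \cite{SS82} and by van Dommelen \cite{vD90}. The singularity is regarded as the origin of the radial jet seen in experiments and in Navier--Stokes simulations, see \cite{CLDM15,SHCG24}. A similar collision occurs on an oscillating cylinder, where Riley and Vasantha \cite{RV89,VR88} computed a finite-time breakdown at the stagnation points. As far as we know, neither singularity has been proved to exist.

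Rigorous blowup results are available for the planar Prandtl equations. E and Engquist \cite{EE97} obtained the first one, by restricting the equations to a symmetry line. Kukavica, Vicol and Wang \cite{KVW17} allowed a nontrivial steady outer flow. Collot, Ghoul, Ibrahim and Masmoudi \cite{CGIM22} described a stable blowup profile for the restricted equation. In these works the singularity comes from an initial datum that is chosen large in a suitable sense. In the two problems above there is no datum to choose, since the fluid starts from rest and the wall produces all of the vorticity.

Our starting point is the work of Ibrahim, Lin and Titi \cite{ILT21} on the inviscid primitive equations with rotation. They restrict the equations to a vertical line on which the horizontal velocity vanishes. The absolute vorticity solves a linear homogeneous equation on this line, and setting it to zero removes the Coriolis force. The remaining problem is treated as in \cite{CINT15,W15}, in the second case through a convexity property that the flow preserves. Each of these steps has a counterpart here. On the equator, the absolute angular velocity is a passive scalar. The no-slip condition keeps it from being constant, so the Coriolis and centrifugal forces cannot be removed, but their sum has a sign. The convexity property fails on a half-line, but the identity behind it still gives a one-sided bound that lasts up to the singular time.

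We prove that the solution at the equator blows up in finite time whenever $\omega\not\equiv0$ and $\Omega\,\omega(t)\geq0$ for all $t$ (Theorem \ref{thm-blowup}). For $\Omega=0$ this covers every motion of the sphere about its axis. We then show that the three quantities singled out in \cite{BZ79} do become infinite, with explicit rates (Theorem \ref{thm-rate}). Finally, we prove the breakdown on an oscillating cylinder (Theorem \ref{thm-cylinder}). None of these results has a size condition.

We begin with the reduction to the equator. A solution of \eqref{BL1}--\eqref{BL4} on $(0,T)$ is called \emph{regular} if it is of class $C^3$ on $(0,T)\times(-1,1)\times[0,\infty)$ and if, on the line $x=0$, the functions $u,u_x,v$ are bounded on $(0,T']\times[0,\infty)$ for each $T'<T$ and tend to zero as $t\downarrow0$, locally uniformly in $z>0$. No symmetry is assumed. At $x=0$, equations \eqref{BL1} and \eqref{BL3} read
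\[
u_t+wu_z-u_{zz}=-u_xu,\qquad w_z=-u_x .
\]
The maximum principle (Lemma \ref{lem-max} below) therefore gives $u(t,0,z)=0$. Put
\[
a(t,z)=-u_x(t,0,z),\qquad b(t,z)=v(t,0,z),\qquad A(t,z)=w(t,0,z).
\]
We differentiate \eqref{BL1} in $x$ and evaluate the system at $x=0$. This gives the closed problem
\begin{align}
&a_t+Aa_z-a_{zz}=a^2+f,\qquad f:=b^2+2\Omega b,\label{E1}\\
&b_t+Ab_z-b_{zz}=0,\qquad A=\int_0^za\,dz',\label{E2}\\
&(a,b)|_{z=0}=(0,\omega(t)),\qquad (a,b)|_{t=0}=0.\label{E3}
\end{align}
For $\Omega=0$ and $\omega\equiv1$ this is the equatorial problem of \cite{BZ79}. A \emph{classical solution} of \eqref{E1}--\eqref{E3} on $(0,T)$ is one that lies in $C^{1,2}((0,T)\times[0,\infty))$, is bounded on $(0,T']\times[0,\infty)$ for each $T'<T$, and takes its initial value locally uniformly in $z>0$. Here $C^{1,2}$ means one continuous derivative in $t$ and two in $z$. Every regular solution of the full system thus yields a classical solution of the reduced one. Throughout, we write
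\[
L=\partial_t+A\partial_z-\partial_{zz}.
\]

Section 2 constructs local solutions of both systems. Section 3 proves the blowup and estimates its time, and section 4 determines the rates. Section 5 treats the cylinder. In section 6 we discuss the role of ambient rotation and list some questions that remain open.

\section{local solutions}
We first record a maximum principle that tolerates an unbounded drift and a jump at the corner $t=z=0$.

\begin{lemma}\label{lem-max}
Let $A$ and $A_z$ be continuous on $(t_0,t_1]\times[0,\infty)$, with $A(t,0)=0$ and $A_z$ bounded. Let $h$ be of class $C^{1,2}$ and bounded from above on this set. Assume that $h(t,0)\le0$, that $\limsup_{t\downarrow t_0}h(t,z)\le0$ for each $z>0$, and that $Lh\le Ch$ wherever $h>0$, for some constant $C$. Then $h\le0$.
\end{lemma}

\begin{proof}
The function $g=\max(h,0)^3$ is bounded and of class $C^{1,2}$. It satisfies $Lg\le3Cg$, and $g=g_z=0$ at $z=0$. Let $\chi$ be a smooth nonnegative cutoff equal to $1$ near the origin, and put $\rho_n=(1+z)^{-2}\chi(z/n)$. Then $|\rho_n''|+|(A\rho_n)_z|\le C'(1+z)^{-2}$ uniformly in $n\geq 1$. Multiply the inequality for $g$ by $\rho_n$, integrate by parts, and let $n\to\infty$. For $E(t)=\int_0^\infty g\,(1+z)^{-2}dz$ we obtain
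\[
E(t)\le E(s)+C''\int_s^tE(t')\,dt',\qquad t_0<s<t\le t_1 .
\]
By dominated convergence $E(s)\to0$ as $s\downarrow t_0$. Gr\"onwall's inequality gives $E\equiv0$.
\end{proof}

\begin{proposition}\label{prop-reduced}
Let $\Omega\in\mathbb R$ and $\omega\in C^\infty([0,\infty))$. There are $T_*\in(0,\infty]$ and a classical solution $(a,b)$ of \eqref{E1}--\eqref{E3} on $(0,T_*)$ with the following properties.
\begin{enumerate}
\item Any classical solution on an interval $(0,T)$ has $T\le T_*$ and coincides with $(a,b)$.
\item The functions $a,b$ are smooth on $(0,T_*)\times[0,\infty)$. They and all of their derivatives decay exponentially in $z$, uniformly for $t$ in compact subsets of $(0,T_*)$.
\item If $T_*<\infty$, then $a$ is unbounded on $(0,T_*)\times[0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A priori bounds.} Let $(a,b)$ be a classical solution on $(0,T)$, with $T<\infty$ and $|a|\le m$. Put $B_0=\max_{[0,T]}|\omega|$. Lemma \ref{lem-max} gives $|b|\le B_0$. Since $A\le mz$, the function $\Phi=\exp(t-ze^{-mt})$ satisfies
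\[
L\Phi=\big(1+(mz-A)e^{-mt}-e^{-2mt}\big)\Phi\ge0 .
\]
Hence $|b|\le B_0\Phi$. It follows that $|La|\le m|a|+B_1\Phi$ with $B_1=B_0(B_0+2|\Omega|)$, and Lemma \ref{lem-max} applied to $\pm a-B_1te^{mt}\Phi$ gives $|a|\le B_1te^{mt}\Phi$. So $a$ and $b$ decay exponentially, and $A$ is bounded.

Now apply the local $W^{2,1}_p$ estimates, in the interior and at the wall \cite[Chapter IV]{LSU68}, on parabolic cylinders of radius $\frac12\min(\sqrt t,1)$. They yield
\begin{equation}\label{apriori}
|a|+|b|+\sqrt t\,(|a_z|+|b_z|)\le Ce^{-cz}\qquad\text{for }0<t<T,
\end{equation}
where $C,c>0$ depend only on $m,T,\Omega,\omega$. They also give exponentially decaying local H\"older norms for $t$ away from zero. The primitive $A$ is then as regular as $a$, and repeated use of the local Schauder estimates proves (2).

\emph{Step 2. Uniqueness.} Let $(a_2,b_2)$ satisfy \eqref{apriori}, and let $(a_1,b_1)$ be a bounded $C^{1,2}$ solution on $(s,T)$ with the same boundary values and the same value at time $s\ge0$. Denote differences by a tilde, and let $L_1$ be the operator with drift $A_1$. Then
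\[
L_1\tilde a=(a_1+a_2)\tilde a+(b_1+b_2+2\Omega)\tilde b-\tilde A\,\partial_za_2,\qquad L_1\tilde b=-\tilde A\,\partial_zb_2 .
\]
Let $\Delta$ be the supremum of $|\tilde a|+|\tilde b|$ for $s<t\le s+\tau$. Since $|\tilde A|\le z\Delta$, both right-hand sides are bounded by $Ct^{-1/2}\Delta$. Comparison with $\pm2C\Delta(\sqrt t-\sqrt s)$ gives $\Delta\le4C\sqrt\tau\,\Delta$. Thus $\Delta=0$ for a small $\tau$ that does not depend on $s$, and uniqueness follows by iteration.

\emph{Step 3. Existence and continuation.} Let $X=W^{1,1}(0,\infty)\subset L^\infty$, and let $S(t)$ be the Dirichlet heat semigroup on the half-line. By odd reflection,
\begin{equation}\label{heat}
\|S(t)g\|_{L^1}\le\|g\|_{L^1},\quad \|\partial_zS(t)g\|_{L^1}\le\frac{\|g\|_{L^1}}{\sqrt{\pi t}},\quad \|S(t)g\|_X\le2\|g\|_X .
\end{equation}
Take data $a_0,b_0\in X$ at a time $s\geq 0$. The solution of the heat equation with datum $b_0$ and boundary value $\omega$ is
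\[
\ell(t)=\omega(t)e^{-z}+S(t-s)\big(b_0-\omega(s)e^{-z}\big)+\int_s^t(\omega-\omega')(t')\,S(t-t')e^{-z}\,dt',
\]
and it is bounded in $X$ for $s<t\le s+1$. The other terms in \eqref{E1}--\eqref{E2} are bounded linear or bilinear maps from $X$ to $L^1$, because
\begin{equation}\label{product}
\|gh\|_{L^1}+\Big\|g_z\int_0^zh\,dz'\Big\|_{L^1}\le2\|g\|_X\|h\|_{L^1}.
\end{equation}
By \eqref{heat}, Duhamel's formula defines a contraction on a ball of $C_b((s,s+\tau];X^2)$. The time $\tau>0$ depends only on $\Omega$, $\omega$, and upper bounds for $s$ and for the norms of the data.

The fixed point is bounded, and so is $A$. The operator $\partial_zS(t)$ has norm at most $Ct^{-3/4}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Using these two bounds in turn, we find that $a_z$ and $b_z$ are bounded away from $t=s$. The local parabolic estimates then show that the solution is smooth up to the wall. The Duhamel term is $O(\sqrt{t-s})$ in $X$, so the data are attained.

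Together with Step 2, this gives a unique maximal solution and proves (1). If $T_*<\infty$ and $a$ were bounded, \eqref{apriori} would bound $(a,b)$ in $X^2$ near $T_*$. Restarting close to $T_*$ would extend the solution, a contradiction. This proves (3).
\end{proof}

The full system also has a local solution. The proof is of Cauchy--Kowalevski type, as for the planar equations in \cite{SC98,LCS03}.

\begin{proposition}\label{prop-full}
For all $\Omega\in\mathbb R$ and $\omega\in C^\infty([0,\infty))$, problem \eqref{BL1}--\eqref{BL4} has a regular solution on some interval $(0,T)$. It is analytic in $x\in[-1,1]$.
\end{proposition}

\begin{proof}
We seek $\mathbf u=(u,v)=\sum_{n\ge0}\mathbf u_n(t,z)x^n$ and define $w$ by \eqref{BL3}. The system becomes $\mathbf u_t-\mathbf u_{zz}=\mathbf g(\mathbf u)$, with $\mathbf g=\sum\mathbf g_nx^n$. For $\gamma\ge1$ and $0<t\le1/\gamma$, put $r(t)=3e^{-\gamma t}\in[3/e,3]$ and
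\[
\|\mathbf u\|=\sum_n\sup_t\,r(t)^n\big(\|\mathbf u_n\|_X+n\|\mathbf u_n\|_{L^1}\big),\qquad
[\mathbf g]=\sum_n\sup_t\,r(t)^n\|\mathbf g_n\|_{L^1}.
\]
The coefficients of the system are polynomials in $x$. In each quadratic term, the $x$-derivative, if there is one, falls on the factor that plays the role of $h$ in \eqref{product}. Hence
\[
[\mathbf g(\mathbf u)-\mathbf g(\mathbf u')]\le C(1+\|\mathbf u\|+\|\mathbf u'\|)\|\mathbf u-\mathbf u'\|,
\]
with $C$ independent of $\gamma$. We have $r(t)^n=r(s)^ne^{-\gamma n(t-s)}$ and
\[
\int_0^{1/\gamma}e^{-\gamma n\sigma}\big(1+n+(\pi\sigma)^{-1/2}\big)\,d\sigma\le4\gamma^{-1/2}.
\]
So \eqref{heat} gives $\|\int_0^tS(t-s)\mathbf g(s)\,ds\|\le4\gamma^{-1/2}[\mathbf g]$. Let $\ell$ be as in Step 3 above, with $s=0$ and $b_0=0$. For large $\gamma$, the map
\[
\mathbf u\mapsto(0,\ell)+\int_0^tS(t-s)\mathbf g(\mathbf u(s))\,ds
\]
is a contraction on the unit ball about $(0,\ell)$.

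Since $3/e>1$, every $x$-derivative of the fixed point is bounded in $X^2$, and every $x$-derivative of $\mathbf g$ is bounded in $L^1$, uniformly for $|x|\le1$. The regularity argument of Step 3 therefore applies to all $x$-derivatives at once, with $x$ as a parameter. It shows that the solution is smooth for $t>0$ and that $u,u_x,v$ attain their initial values.
\end{proof}

\section{blowup of solutions}
From now on $(a,b)$ and $T_*$ are those of Proposition \ref{prop-reduced}. In this section and the next we assume that
\begin{equation}\label{spinup}
\omega\not\equiv0,\qquad \Omega\,\omega(t)\ge0\quad\text{for all }t\ge0 .
\end{equation}
Lemma \ref{lem-max}, applied first to $-\Omega b$ and then to $-a$, shows that
\begin{equation}\label{signs}
f\ge0,\qquad a\ge0,\qquad A\ge0 .
\end{equation}

\begin{theorem}\label{thm-blowup}
Assume \eqref{spinup}. Then $T_*<\infty$, and \eqref{BL1}--\eqref{BL4} has no regular solution on $(0,T)$ for any $T>T_*$. If $\omega$ is constant, then
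\begin{equation}\label{time}
\frac{\pi}{2N}\le T_*\le\frac{17}{N},\qquad N=\sqrt{\omega^2+2\Omega\omega}.
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first provides a weight against which the transport term cannot cancel the quadratic source. A weight with an algebraic tail was used for the same purpose in \cite{KVW17}. Let
\[
\phi(z)=\frac{z}{(1+z^2)^2},\qquad \phi_R(z)=R\,\phi(z/R).
\]
Then $\phi(0)=0$, $\phi'(0)=1$, and
\[
\phi''=\frac{12z(z^2-1)}{(1+z^2)^4},\qquad |\phi''|\le12\phi .
\]

\begin{lemma}\label{lem-hardy}
Let $q$ be bounded and continuous on $[0,\infty)$, and let $Q(z)=\int_0^zq$. Then, for every $R>0$,
\[
\int_0^\infty\big(2q^2\phi_R+qQ\phi_R'\big)\,dz\ge\frac12\int_0^\infty q^2\phi_R\,dz .
\]
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $k=2z/(1+z^2)$. Then
\[
(\phi k)'+\phi k^2=\frac{4z-8z^3}{(1+z^2)^4}+\frac{4z^3}{(1+z^2)^4}=-\frac13\phi''.
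\]
Since $|Q|\le Cz$, integration by parts produces no boundary terms, and
\[
0\le\int_0^\infty\phi\,(q-kQ)^2dz=\int_0^\infty q^2\phi\,dz-\frac13\int_0^\infty Q^2\phi''dz .
\]
Therefore $\int qQ\phi'=-\frac12\int Q^2\phi''\ge-\frac32\int q^2\phi$.
\end{proof}

The second lemma uses the test function method \cite{MP01}. If the sphere spins only briefly, the problem is critical in the sense of Fujita, and the usual estimate gives only a bound that is uniform in $R$. We get past this with a differential inequality in $R$, an idea taken from Ikeda and Sobajima \cite{IS19}. The coefficient $\lambda$ below equals $1$ for the sphere and is needed only in section 5.

\begin{lemma}\label{lem-test}
Let $\lambda$ be continuous on $[0,T)$, with $\Lambda^{-1}\le\lambda\le\Lambda$. Let $q\in C^{1,2}((0,T)\times[0,\infty))$ solve
\begin{equation}\label{general}
q_t=\lambda^{-2}q_{zz}+\lambda^2(q^2-Qq_z)+f,\qquad Q=\int_0^zq\,dz',
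\end{equation}
with $f\ge0$. Assume that $q$ and $f$ are bounded on $(0,T']\times[0,\infty)$ for each $T'<T$, and that $q(t,z)\to0$ as $t\downarrow0$ for each $z>0$.
\begin{enumerate}
\item If $0\le\theta\in C^1_c([0,T))$ and $\psi=\theta(t)\phi_R(z)$, then
\begin{equation}\label{weak}
\int\lambda^{-2}q(t,0)\,\theta\,dt+\iint f\psi+\frac12\iint\lambda^2q^2\psi\le-\iint q\,(\psi_t+\lambda^{-2}\psi_{zz}).
\end{equation}
\item For $R^2<T$, put $\theta_R=(1-t/R^2)_+^2$, $\psi_R=\theta_R\phi_R$, and
\[
Y(R)=\iint q^2\psi_R,\qquad J(R)=\int\lambda^{-2}q(t,0)\,\theta_R\,dt .
\]
Then $Y$ is nondecreasing and of class $C^1$, and there is an absolute constant $K$ such that
\begin{equation}\label{riccati}
J(R)+\frac{Y(R)}{2\Lambda^2}\le K\Lambda^2\sqrt{R\,Y'(R)} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply \eqref{general} by $\psi\,\chi(z/n)$, with $\chi$ as in Lemma \ref{lem-max}, and integrate by parts over $(s,T)\times(0,\infty)$. Since $\phi_R(0)=0$ and $\phi_R'(0)=1$, the only contribution of the wall is the first term of \eqref{weak}. All integrands are $O((1+z)^{-3})$, uniformly in $n$. Letting $n\to\infty$ and $s\downarrow0$, we find
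\[
-\iint q\,(\psi_t+\lambda^{-2}\psi_{zz})=\int\lambda^{-2}q(t,0)\,\theta\,dt+\iint f\psi+\iint\lambda^2\big(2q^2\psi+qQ\psi_z\big).
\]
Lemma \ref{lem-hardy} now gives (1).

For (2), write $\tau=t/R^2$ and $\eta=z/R$. For $\tau<1$ we have
\[
R\,\partial_R\psi_R=\frac{4(\tau+\eta^2)}{(1-\tau)(1+\eta^2)}\,\psi_R,\qquad
|\partial_t\psi_R|+|\partial_{zz}\psi_R|\le\frac{14\,\psi_R}{R^2(1-\tau)} .
\]
In particular $RY'(R)=\iint q^2R\,\partial_R\psi_R\ge0$. Moreover,
\[
\iint_{\{\tau<1\}}\frac{(|\partial_t\psi_R|+|\partial_{zz}\psi_R|)^2}{R\,\partial_R\psi_R}
\le49\int_0^1\!\!\int_0^\infty\frac{(1-\tau)\,\eta}{(1+\eta^2)(\tau+\eta^2)}\,d\eta\,d\tau=:K^2 .
\]
This is finite because the inner integral is $O(1+|\log\tau|)$. By the Cauchy--Schwarz inequality, the right-hand side of \eqref{weak} with $\psi=\psi_R$ is at most $K\Lambda^2\sqrt{RY'(R)}$. This proves \eqref{riccati}.
\end{proof}

We will combine \eqref{riccati} with the following observation.
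\begin{equation}\label{ode}
\text{No positive }Y\in C^1([R_0,\infty))\text{ satisfies }Y^2\le CRY'\text{ for all }R\ge R_0 .
\end{equation}
Indeed, integration would give $1/Y(R_0)\ge C^{-1}\log(R/R_0)$ for every $R\geq R_0$.

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Suppose that $T_*=\infty$. By \eqref{signs}, Lemma \ref{lem-test} applies with $q=a$ and $\lambda=\Lambda=1$. Here $J=0$, so $Y^2\le4K^2RY'$ for all $R>0$. As $Y$ is nondecreasing, \eqref{ode} forces $Y\equiv0$, that is, $a\equiv0$. Then $f\equiv0$ by \eqref{E1}. At the wall this says $\omega^2+2\Omega\omega\equiv0$, which contradicts \eqref{spinup}. Hence $T_*<\infty$. The assertion about regular solutions follows from the reduction in section 1 and Proposition \ref{prop-reduced}(1).

Now let $\omega$ be constant. The reduced problem is unchanged if $b,\omega,\Omega$ all change sign, so we may assume $\omega>0$ and $\Omega\ge0$. Then $0\le b\le\omega$ and $0\le f\le N^2$. Lemma \ref{lem-max} gives $0\le a\le N\tan(Nt)$ for $t<\min(T_*,\pi/(2N))$. The lower bound in \eqref{time} follows from Proposition \ref{prop-reduced}(3).

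For the upper bound, let $\Psi=\operatorname{erfc}(z/(2\sqrt t))$. Since $L\Psi=A\Psi_z\le0$, we have $b\ge\omega\Psi$. Also $1\ge\Psi\ge(1-z/\sqrt{\pi t})_+$, by the convexity of $\operatorname{erfc}$ on $[0,\infty)$. Therefore
\[
f\ge N^2\big(1-z/\sqrt{\pi t}\big)_+^2 .
\]
Fix $R^2<T_*$. Consider the measure $d\mu=(1-\tau)^2\eta\,(1-\eta/\sqrt{\pi\tau})_+^2\,d\eta\,d\tau$ on $(0,1)\times(0,\infty)$. Its mass is $\pi/144$, and $\int\eta^2d\mu=\pi^2/1800$. Jensen's inequality gives
\[
\iint f\psi_R\ge N^2R^4\int\frac{d\mu}{(1+\eta^2)^2}\ge N^2R^4\,\frac{\pi}{144}\Big(1+\frac{2\pi}{25}\Big)^{-2}\ge\frac{N^2R^4}{72}.
\]
On the other hand, $\int\phi=\frac12$, $\int\phi''=-1$ and $\int(\phi'')^2/\phi=\frac{48}5$. So \eqref{weak} and Young's inequality give
\[
\iint f\psi_R\le\frac12\int_0^1\!\!\int_0^\infty\frac{\big(2\phi-(1-\tau)\phi''\big)^2}{\phi}\,d\eta\,d\tau=\frac12\Big(2+2+\frac{16}5\Big)=\frac{18}5 .
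\]
Hence $N^2R^4\le1296/5<17^2$. Letting $R^2\uparrow T_*$ completes the proof.
\end{proof}

\begin{remark}\label{rem-spindown}
The sign condition in \eqref{spinup} cannot be dropped. Let $\Omega>0$ and $-2\Omega\le\omega(t)\le0$. Then $-2\Omega\le b\le0$, so $-\Omega^2\le f\le0$. Lemma \ref{lem-max}, applied to $a$ and to $-\Omega-a$, gives $-\Omega\le a\le0$. Hence $T_*=\infty$. Thus, if $\omega$ is constant and the sphere does not counter-rotate, a singularity forms at the equator if and only if the sphere turns faster than the surrounding fluid.
\end{remark}

\section{rate of blowup}
We now describe the singularity. The quantity $a$ is the meridional strain at the equator, and $\int_0^\infty a\,dz=A(t,\infty)$ is the velocity at which fluid leaves the layer. For constant $\omega$, the swirl displacement thickness is $\omega^{-1}\int_0^\infty b\,dz$.

\begin{theorem}\label{thm-rate}
Assume \eqref{spinup}, and let $z_*(t)$ be any point where $a(t,\cdot)$ attains its maximum. There is $c>0$ such that, as $t\uparrow T_*$,
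\begin{gather}
\max_{z\ge0}a(t,z)=\frac1{T_*-t}+O(T_*-t),\label{rate1}\\
z_*(t)\ge\frac{c}{(T_*-t)^{1/2}},\qquad \int_0^\infty a(t,z)\,dz\ge\frac{c}{(T_*-t)^{3/2}},\label{rate2}
\end{gather}
while $b$ and $b_z$ remain bounded. If $\omega$ does not change sign, then also
\begin{equation}\label{rate3}
\int_0^\infty|b(t,z)|\,dz\ge\frac{c}{(T_*-t)^{1/2}} .
\end{equation}
\end{theorem}

The main step is a lower bound for $a_{zz}$. Differentiating \eqref{E1} twice and using $A_z=a$, we obtain
\begin{equation}\label{wong}
La_{zz}=a_z^2+2b_z^2+2(b+\Omega)b_{zz}.
\end{equation}
The terms $aa_{zz}$ have cancelled. This is the viscous analogue of the identity that preserves convexity in \cite[Lemma 2.4]{W15} and \cite[section 2]{ILT21}. The last term in \eqref{wong} has no sign, and we control it by spending part of $a_z^2$.

\begin{lemma}\label{lem-convex}
There is $K_*>0$ such that $|b_z|\le K_*$ and $a_{zz}\ge-K_*$ on $[T_*/2,T_*)\times[0,\infty)$.
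\end{lemma}

\begin{proof}
Put $t_0=T_*/2$ and $B=|\Omega|+\max_{[0,T_*]}(|\omega|+|\omega'|)$. Then $|b|+|\Omega|\le B$. We apply Lemma \ref{lem-max} on $(t_0,t_1]$ with $t_1<T_*$ arbitrary, which Proposition \ref{prop-reduced}(2) permits. No constant below depends on $t_1$.

The function $g=b-\omega(t)$ vanishes at the wall, and $|g|\le2B$, $|Lg|\le B$. Choose $K_1\ge4B$ so that $|g(t_0,z)|\le K_1(1-e^{-z})$, and let $h=\pm g-K_1(1-e^{-z})$. Wherever $h>0$ we have $e^{-z}>\frac12$. Since $A\ge0$, at such points
\[
Lh\le B-K_1(A+1)e^{-z}\le0 .
\]
Hence $h\le0$, and so $|b_z(t,0)|\le K_1$. Differentiating \eqref{E2} gives
\[
Lb_z=-ab_z,\qquad Lb_{zz}=-2ab_{zz}-a_zb_z .
\]
As $a\ge0$, the first identity yields $|b_z|\le K_2:=\max\{K_1,\|b_z(t_0)\|_{L^\infty}\}$.

Let $\beta=(1+b_{zz}^2)^{1/2}$. The second identity and $a\geq0$ give
\[
L\beta=\frac{b_{zz}}{\beta}\,Lb_{zz}-\frac{b_{zzz}^2}{\beta^3}\le K_2|a_z| .
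\]
Put $\sigma(t)=2B(T_*-t)$. By \eqref{wong},
\[
L(\sigma\beta-a_{zz})\le-2B\beta+\sigma K_2|a_z|-a_z^2+2B|b_{zz}|\le\frac{\sigma^2K_2^2}4\le(BT_*K_2)^2 .
\]
At the wall, the equations give $a_{zz}=-(\omega^2+2\Omega\omega)$ and $b_{zz}=\omega'$. So $\sigma\beta-a_{zz}$ is bounded by some $K_3$ on $\{z=0,\ t_0\le t<T_*\}$ and on $\{t=t_0\}$. Lemma \ref{lem-max} gives
\[
-a_{zz}\le\sigma\beta-a_{zz}\le K_3+(BT_*K_2)^2\,T_* . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Let $M(t)=\max_za(t,z)$. By Proposition \ref{prop-reduced}(2), $M$ is locally Lipschitz on $(0,T_*)$. Since $a\geq0$ vanishes at the wall and at infinity, the maximum is attained at some $z_*>0$. At a time where $M$ is differentiable,
\[
M'=a_t(t,z_*)=M^2+a_{zz}(t,z_*)+f(t,z_*).
\]
For $t\geq T_*/2$ we have $-K_*\le a_{zz}(t,z_*)\le0$, and $f$ is bounded. Hence $|M'-M^2|\le C$ almost everywhere on $(T_*/2,T_*)$. In particular $M'\ge-C$. Since $M$ is unbounded, it follows that $M\to\infty$ as $t\uparrow T_*$. Near $T_*$ we therefore have
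\[
\big|(1/M)'+1\big|\le CM^{-2}.
\]
Integration up to $T_*$ gives first $1/M=(1+o(1))(T_*-t)$, and then $1/M=T_*-t+O((T_*-t)^3)$. This is \eqref{rate1}.

By Lemma \ref{lem-convex} and Taylor's formula,
\[
a(t,z)\ge M-\frac{K_*}2(z-z_*)^2\qquad\text{for all }z\ge0 .
\]
Taking $z=0$ gives $z_*\ge\sqrt{2M/K_*}$. Integrating over $|z-z_*|\le\sqrt{2M/K_*}$ and using $a\geq0$ elsewhere gives $\int_0^\infty a\,dz\ge\frac43M\sqrt{2M/K_*}$. This proves \eqref{rate2}.

For \eqref{rate3} we may assume $\omega\ge0$ and $\Omega\ge0$. Then $b\ge0$ and $f\le2Bb$, with $B$ as in the proof of Lemma \ref{lem-convex}. Let $k(t)$ solve $k'=Mk+2B$ with $k(0)=0$. We have
\[
L(a-kb)\le Ma+2Bb-k'b=M(a-kb),
\]
so $a\le kb$ by Lemma \ref{lem-max}. By \eqref{rate1}, $\exp\int_0^tM\le C/(T_*-t)$, and hence $k\le C/(T_*-t)$. Therefore $b\ge c(T_*-t)\,a$, and \eqref{rate3} follows from \eqref{rate2}.
\end{proof}

\begin{remark}
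The exponents in \eqref{rate1} and \eqref{rate2} are those of the stable regime constructed in \cite{CGIM22} for the equation with $f=0$ and data near a large explicit profile. Theorem \ref{thm-rate} gives less information than a profile, but it holds for every motion satisfying \eqref{spinup}.
\end{remark}

\section{the oscillating cylinder}
Consider a cylinder that starts from rest and moves along a straight line with velocity $V\in C^\infty([0,\infty))$. Let $x$ now denote arc length along its cross-section. In the frame of the body, the slip velocity of the outer potential flow is $U(t,x)=V(t)U_0(x)$, and the boundary layer solves
\begin{equation}\label{prandtl}
\begin{gathered}
u_t+uu_x+wu_z-u_{zz}=U_t+UU_x,\qquad u_x+w_z=0,\\
(u,w)|_{z=0}=0,\qquad \lim_{z\to\infty}u=U,\qquad u|_{t=0}=U(0,\cdot).
\end{gathered}
\end{equation}
We assume only that $U_0$ is smooth and has two zeros $x_1,x_2$ with $U_0'(x_1)<0<U_0'(x_2)$. For a circular cylinder, $U_0=2\sin x$. Local solutions in analytic classes are constructed in \cite{SC98,LCS03,KV13}.

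We call a solution \emph{regular} if it is of class $C^3$ up to the wall for $t>0$ and if, on the lines $x=x_1$ and $x=x_2$, the functions $u,u_x$ are bounded on compact subintervals of $[0,T)$ and take their initial values locally uniformly in $z>0$. As in section 1, $u$ then vanishes on both lines. The function $a=-u_x(t,x_j,z)$ is a classical solution of
\begin{equation}\label{stagnation}
La=a^2+\kappa'-\kappa^2,\qquad a|_{z=0}=0,\qquad a|_{t=0}=\kappa(0),
\end{equation}
where $A=\int_0^za\,dz'$ and $\kappa(t)=-U_0'(x_j)V(t)$.

\begin{theorem}\label{thm-cylinder}
Suppose that $V\not\equiv0$ and that the displacement $D(t)=\int_0^tV$ is bounded on $[0,\infty)$. Then \eqref{prandtl} has no regular solution on $(0,\infty)$. If $V$ is also periodic, then for each $j\in\{1,2\}$ problem \eqref{stagnation} has no classical solution on $(0,\infty)$.
\end{theorem}

The source $\kappa'-\kappa^2$ has no sign. We move it into the boundary condition by following the outer straining flow, as in Lundgren's transformation \cite{L82}. The boundary terms at the two stagnation points will then compensate each other.

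\begin{proof}
Let $a$ be a classical solution of \eqref{stagnation} on $(0,\infty)$. Define $\lambda$ and $q$ by
\[
\lambda(t)=\exp\int_0^t\kappa=e^{-U_0'(x_j)D(t)},\qquad a(t,\lambda z)=\kappa+\lambda^2q(t,z).
\]
Since $D$ is bounded, there is $\Lambda$ with $\Lambda^{-1}\le\lambda\le\Lambda$ for both $j$. We have $A(t,\lambda z)=\kappa\lambda z+\lambda^3Q(t,z)$, and substitution shows that $q$ solves \eqref{general} with $f=0$ and zero initial value. At the wall,
\begin{equation}\label{wall}
\lambda^{-2}q(t,0)=-\kappa\lambda^{-4}=\tfrac14(\lambda^{-4})'.
\end{equation}
Let $d\pi_R=-\theta_R'\,dt$, which is a probability measure on $[0,R^2]$. Integrating by parts and using $e^s-1\ge s$, we get
\begin{equation}\label{Jbound}
J(R)=\frac14\int(\lambda^{-4}-1)\,d\pi_R\ge\max\Big\{-\frac14,\ U_0'(x_j)\int D\,d\pi_R\Big\}.
\end{equation}

Suppose that \eqref{prandtl} has a regular solution on $(0,\infty)$. Let $J_j,Y_j$ be the quantities of Lemma \ref{lem-test} on the line $x=x_j$. Put $k_j=1/|U_0'(x_j)|$ and $Y=k_1Y_1+k_2Y_2$. The two slopes have opposite signs, so \eqref{Jbound} gives $k_1J_1+k_2J_2\ge0$. Adding the two inequalities \eqref{riccati} with these weights, we obtain
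\[
\frac{Y}{2\Lambda^2}\le K\Lambda^2\sqrt{k_1+k_2}\,\sqrt{RY'}\qquad\text{for all }R>0 .
\]
By \eqref{ode}, $Y\equiv0$. Then $q\equiv0$ on both lines, and \eqref{wall} gives $V\equiv0$, a contradiction.

Now let $V$ have period $P$, and consider one line only. Since $D$ is bounded, $\lambda$ is $P$-periodic, and it is not constant. If $Y(R_0)>\Lambda^2$ for some $R_0$, then \eqref{riccati} and $J\ge-\frac14$ give $Y\le4K\Lambda^4\sqrt{RY'}$ for $R\ge R_0$. This contradicts \eqref{ode}. Hence $Y\le\Lambda^2$, and monotone convergence yields
\begin{equation}\label{finite}
\int_0^\infty\!\!\int_0^\infty z\,q^2\,dz\,dt\le\Lambda^2 .
\end{equation}
Choose $0\le\theta\in C^1_c((0,P))$ with $\delta:=\frac14\int(\lambda^{-4})'\theta\,dt>0$. Apply \eqref{weak} with $\psi=\theta(t-nP)\phi(z)$. Using \eqref{wall}, $|\phi''|\le12\phi$ and $\phi\le z$, we find
\[
\delta\le C\int_{nP}^{(n+1)P}\!\!\int_0^\infty|q|\,\phi\,dz\,dt\le C'\Big(\int_{nP}^{(n+1)P}\!\!\int_0^\infty z\,q^2\,dz\,dt\Big)^{1/2}.
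\]
By \eqref{finite}, the right-hand side tends to zero as $n\to\infty$. This is again a contradiction.
\end{proof}

\begin{remark}
If $a$ solves \eqref{stagnation}, then $(-xa,A)$ is an exact solution, of infinite energy, of the Navier--Stokes equations in a half-plane. For sinusoidal $V$ it is the oscillatory stagnation-point flow of \cite{RV89}, which therefore breaks down at every amplitude and frequency. When a steady flow towards the wall is added, the computations of Blyth and Hall \cite{BH03} show regular periodic solutions above a threshold frequency. In that case $D$ is unbounded, and Theorem \ref{thm-cylinder} does not apply.
\end{remark}

\section{Conclusion}
The boundary layer on a sphere spun up from rest exists for a short time, but it cannot remain regular. At the equator, the strain, the outflow velocity and the swirl displacement thickness all become infinite in finite time, as Banks and Zaturska predicted. A cylinder that oscillates, or that moves and then stops, likewise has no global regular boundary layer.

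Estimate \eqref{time} gives the dependence of the equatorial blowup time on the ambient rotation. For an impulsive spin-up with $\Omega\gg1$:
\begin{itemize}
\item if $\omega=\Omega$, then $T_*$ is of order $\Omega^{-1}$;
\item if $\omega=1$, then $T_*$ is of order $\Omega^{-1/2}$;
\item if $\omega=\Omega^{-1}$, then $T_*$ is of order one, although the relative motion of the sphere tends to zero.
\end{itemize}
Fast rotation thus brings the singularity forward. For the inviscid primitive equations, in contrast, it prolongs the life-span of well-prepared solutions \cite{GILT22}. The difference comes from the equator, where the normal component of the rotation vanishes. The Coriolis force there appears as the source $2\Omega b$ in \eqref{E1}, with no restoring term in \eqref{E2}.

Several questions remain. As in \cite{EE97,ILT21}, the restriction to a line does not exclude an earlier singularity elsewhere, so $T_*$ is the exact blowup time of the equatorial problem but only an upper bound for the life-span of the full layer. We have not proved upper bounds matching \eqref{rate2} and \eqref{rate3}. For a sphere that counter-rotates with $\omega<-2\Omega<0$, the source $f$ changes sign, and neither Theorem \ref{thm-blowup} nor Remark \ref{rem-spindown} applies. It would be interesting to find the threshold for blowup in that range.

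\end{document}
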